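\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\DN}{\mathcal{D}_N}

\begin{document}

\title{An exact formula for the height of Drinfeld modular polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We compute the height of the Drinfeld modular polynomial $\Phi_N$ exactly, for every $q$ and every monic $N\in\BF_q[t]$. This gives the optimal bounds on the error term in the estimate of Breuer, Pazuki and Ran, and shows that this term converges along each parity of $\deg N$. More generally, we determine the whole Newton polytope of $\Phi_N$ at the infinite place. We deduce an exact formula for the Weil height of the Hecke images of any Drinfeld module of rank~2.

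\section{Introduction}

Throughout, $A=\BF_q[t]$, $F$ is its fraction field, $F_\infty$ is the completion of $F$ for the absolute value $|x|=q^{\deg x}$, and $\Cinf$ is a completed algebraic closure of $F_\infty$. Logarithms are to base $q$, with $\log^+=\max(0,\log)$ and $\log 0=\deg 0=-\infty$. Primes and divisors in $A$ are always monic, and $\varphi$ is the Euler function of $A$.

A Drinfeld $A$-module $\phi$ of rank 2 over $\Cinf$ is determined by an additive polynomial
\[
\phi_t(X)=tX+gX^q+\Delta X^{q^2},\qquad \Delta\neq0,
\]
and is classified up to isomorphism by $j(\phi)=g^{q+1}/\Delta$. For monic $N\in A$, the pairs of $j$-invariants related by an isogeny with kernel $A/NA$ are the zeros of Bae's \emph{modular polynomial} $\Phi_N(X,Y)\in A[X,Y]$, see \cite{Bae}. Its degree in either variable is
\[
\psi(N)=|N|\prod_{P|N}\big(1+|P|^{-1}\big).
\]
We are interested in its \emph{height} $h(\Phi_N)$, which is the largest degree in $t$ of one of its coefficients.

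Hsia \cite{Hsia} determined this height up to an inexplicit error $O(\psi(N))$, as Cohen \cite{Cohen} had done for elliptic modular polynomials. Explicit upper bounds were given in \cite{BL} and \cite{BPRaz}. The sharpest general estimate we know of is due to Breuer, Pazuki and Ran. They write
\begin{equation}\label{eq:defb}
h(\Phi_N)=\frac{q^2-1}{2}\psi(N)\big(\deg N-2\lambda_N+b_q(N)\big),
\quad
\lambda_N=\sum_{P^r\|N}\frac{(|P|^r-1)\deg P}{|P|^{r-1}(|P|^2-1)},
\end{equation}
and prove in \cite[Theorem 1.1]{BPRan} that
\begin{equation}\label{eq:old}
0\leq b_q(N)\leq 4+\frac{5q^3-q^2-q+1}{q(q+1)(q-1)^2},
\end{equation}
remarking that the upper bound is unlikely to be sharp. Apart from computed examples, such as those of \cite{CGS}, the exact height seems to have been recorded only for $\deg N=1$, where it equals $q^2(q+1)$. See Schweizer \cite{Sch}, and \cite{BR} for an extension of this case to higher rank.

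Our first result gives the exact height at every level. For a divisor $a$ of $N$, put
\[
e_a=\gcd(a,N/a),\qquad w_a=|a|\frac{\varphi(e_a)}{|e_a|},\qquad \delta_a=\deg N-2\deg a,
\]
and let $\DN$ be the set of divisors with $\delta_a\geq0$. For real $s\geq0$, put
\[
\nu_N(s)=q^s\sum_{\substack{a|N\\ \delta_a-s\,\in\,2\BZ_{\geq0}}}w_a\,\varphi(t^{\delta_a-s}).
\]
This number is zero unless $s$ is an integer with $s\leq\deg N$ and $s\equiv\deg N \pmod 2$.

\begin{thm}\label{thm:main}
For every monic $N\in A$,
\begin{equation}\label{eq:main}
h(\Phi_N)=(q+1)\sum_{\substack{ad=N\\ |a|<|d|}}\frac{\varphi(e_a)}{|e_a|}\,|d|
\left(1+(q-1)\left\lceil\frac{\deg d-\deg a}{2}\right\rceil\right).
\end{equation}
Moreover,
\[
\Phi_N(X,Y)=t^{h(\Phi_N)}(X-Y)^{\nu_N(0)}+\text{terms of lower degree in $t$}.
\]
\end{thm}

For a prime $P$, the formula reads
\[
h(\Phi_P)=(q+1)\,|P|\left(1+(q-1)\left\lceil\frac{\deg P}{2}\right\rceil\right).
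\]
When $\deg N$ is odd, the second assertion says that the constant coefficient of $\Phi_N$ is strictly larger than all the others.

From Theorem \ref{thm:main} we derive the optimal form of (\ref{eq:old}). Let $\sigma_0(N)$ be the number of divisors of $N$.

\begin{thm}\label{thm:b}
Let $N\in A$ be monic and non-constant. Put $\beta=\frac{2}{q-1}$ if $\deg N$ is even, and $\beta=\frac{q+1}{q-1}$ if $\deg N$ is odd.
\begin{enumerate}[1.]
\item We have
\[
b_q(N)=\beta+\frac1{\psi(N)}\sum_{a\in\DN}w_a(\delta_a-\beta)
\qquad\text{and}\qquad
|b_q(N)-\beta|\leq\frac{2\sigma_0(N)}{|N|^{1/2}}.
\]
\item We have
\[
\frac{2(q^2+q-1)}{(q-1)(q+1)^2}\;\leq\; b_q(N)\;\leq\;
\begin{cases}
\dfrac{q+1}{q-1}+\dfrac{2(q-2)}{(q-1)(q^3+1)}&\text{if }q\geq3,\\[3mm]
101/33&\text{if }q=2.
\end{cases}
\]
The lower bound is attained exactly by the products of two distinct primes of degree $1$. The upper bound is attained exactly by the primes of degree $3$ if $q\geq3$, and by those of degree $5$ if $q=2$.
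\end{enumerate}
\end{thm}

Thus $b_q(N)$ tends to $\frac2{q-1}$ along even degrees and to $\frac{q+1}{q-1}$ along odd degrees. The levels $N=P^2$ show that the exponent $1/2$ in Part 1 cannot be increased. For $q=2$, the interval $[0,59/6]$ of (\ref{eq:old}) shrinks to $[10/9,101/33]$.

Both theorems are proved in Section \ref{sec:main}. Like \cite{Hsia} and \cite{BPRan}, we work with the roots of $\Phi_N(X,j(z))$, and we take from \cite{BPRan} the idea of choosing $j(z)$ in $\overline{\BF_q}$. Those papers then locate the Hecke images approximately, by means of Farey sequences. We replace this step by an exact count of sublattices according to their shortest vector. The count gives the size of every root, except for the sublattices whose two successive minima are equal. For those we use that $|j(z)|=1$ puts $z$ at distance $q^{-q/(q+1)}$ from a zero of $j$, whereas the corresponding Hecke images lie within the smaller distance $q^{-1}$ of $z$.

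\medskip

The same method applies to the smaller coefficients. Write $\Phi_N=\sum c_{i,i'}X^iY^{i'}$ and
\[
h_{x,y}(\Phi_N)=\max_{i,i'}\big(\deg c_{i,i'}+ix+i'y\big)\qquad(x,y\in\BR),
\]
so that $h=h_{0,0}$. To know this function is to know the Newton polytope of $\Phi_N$ at infinity, that is, the least concave majorant of $(i,i')\mapsto\deg c_{i,i'}$.

Let $S_0=\{(1,0,0),(0,1,0)\}$. For $\delta\geq1$, let $S_\delta\subset\BZ^3$ consist of $(q^\delta+1,0,0)$, $(0,q^\delta+1,0)$, $(q^\delta,q^\delta,0)$ and the points
\begin{equation}\label{eq:vertices}
\Big(q^\delta-q^{\delta-k},\;q^\delta-q^{\delta-l},\;(q+1)q^\delta\big(1+(q-1)m\big)\Big)
\end{equation}
for integers $k,l\geq0$ and $m\geq1$ with $k+l+2m=\delta+1$. Put
\[
G_\delta(x,y)=\max_{(i,i',r)\in S_\delta}(r+ix+i'y).
\]
Denote by a bar the conjugation of $\BF_{q^2}[t]$ over $A$, and put
\[
E_N(x)=\sum_{(U,V)}\max\big(0,\;q-(q+1)(\deg U-\deg V)-x\big).
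\]
Here $(U,V)$ runs over the finitely many pairs in $\BF_{q^2}[t]$ such that $U$ is monic, $0\leq\deg V<\deg U$, $U\bar U-V\bar V=N$, and no prime of $A$ divides both $U$ and $V$. Note that $E_N(x)=0$ if $\deg N$ is odd or if $x\geq-1$.

\begin{thm}\label{thm:newton}
For every monic $N\in A$ and all $x,y\in\BR$,
\[
h_{x,y}(\Phi_N)=\sum_{a\in\DN}w_a\,G_{\delta_a}(x,y)+E_N\big(\max(x,y)\big).
\]
If $N$ is a prime of degree $\delta$, then $\deg c_{i,i'}=r$ for every $(i,i',r)\in S_\delta$.
\end{thm}

The proof is in Section \ref{sec:newton}. The theorem gives the exact degree of the coefficients at the vertices of the polytope. For the remaining coefficients it gives an upper bound.

Finally, \cite[Theorem 1.2]{BPRan} bounds the Weil height of Hecke images from both sides, in the spirit of Silverman \cite{Sil}. In Section \ref{sec:hecke} we obtain an identity instead. The Weil height $h$, the local degrees $n_v$ and the fundamental domain $\CF$ are recalled in Section \ref{sec:setting}.

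\begin{thm}\label{thm:hecke}
Let $N\in A$ be monic. For $z\in\CF$ and $s=\log|z|$, the height of $\Phi_N(X,j(z))$ equals
\[
M_N(z):=\sum_{a\in\DN}w_a\,G_{\delta_a}\big(q,\log^+|j(z)|\big)-\nu_N(s)\big(q-\log^+|j(t^{-s}z)|\big),
\]
where the last term is omitted if $s\notin\BZ$.

Let $\phi$ be a Drinfeld module of rank $2$ over a finite extension $K/F$. For each place $v|\infty$ of $K$, embed $K$ into $\Cinf$ at $v$ and choose $z_v\in\CF$ with $j(z_v)=j(\phi)$. Then, with $C$ running over the submodules of $\phi[N]$ isomorphic to $A/NA$,
\[
\sum_C h(j(\phi/C))=\psi(N)h(j(\phi))+\frac1{[K:F]}\sum_{v|\infty}n_v\Big(M_N(z_v)-\psi(N)\log^+|j(z_v)|\Big).
\]
\end{thm}

\section{Setting}\label{sec:setting}

After fixing notation for heights and lattices, we establish the two ingredients of our proofs: a precise description of $j$ on the fundamental domain, and a count of sublattices.

\subsection{Heights}

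For a finite extension $K/F$ and a place $v$ of $K$, let $|\cdot|_v$ extend the standard absolute value of $F$ below $v$, and let $n_v$ be the local degree. The Weil height of $\xi\in K$ is
\[
h(\xi)=\frac{1}{[K:F]}\sum_v n_v\log^+|\xi|_v.
\]

For non-zero $f=\sum c_iX^i\in\Cinf[X]$ and $x\in\BR$, put $h_x(f)=\max_i(\log|c_i|+ix)$. The height of $f$ is $h_0(f)$. If $f$ is monic with roots $\xi_i$, then Gauss's lemma gives
\begin{equation}\label{eq:gauss}
h_x(f)=\sum_i\max(x,\log|\xi_i|).
\end{equation}
We need the following weighted form of \cite[Lemma 3.6]{BPRan}.

\begin{lemma}\label{lem:spec}
For $x\in\BR$ and $y\in\BQ$, the number $h_{x,y}(\Phi_N)$ is the maximum of $h_x(\Phi_N(X,c))$ over all $c\in\Cinf$ with $\log|c|=y$.
\end{lemma}

\begin{proof}
The ultrametric inequality gives $h_x(\Phi_N(X,c))\leq h_{x,y}(\Phi_N)$. Write $\Phi_N=\sum f_i(Y)X^i$ and pick $i$ with $h_{x,y}(\Phi_N)=h_y(f_i)+ix$. As the residue field of $\Cinf$ is infinite, there is $c$ with $\log|c|=y$ and $|c-\xi|=\max(|c|,|\xi|)$ for all roots $\xi$ of $f_i$. Then $\log|f_i(c)|=h_y(f_i)$, so equality holds for this $c$.
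\end{proof}

\subsection{Lattices and the fundamental domain}

By a lattice we mean a discrete free $A$-submodule $L\subset\Cinf$ of rank 2. An element of $L$ is \emph{primitive} if it belongs to a basis. We use the following facts from \cite[\S4]{Tag}. Every lattice has a \emph{successive minimum basis}, which is a basis $(\omega_1,\omega_2)$ with $|\omega_1|\leq|\omega_2|$ that is orthogonal:
\[
|c_1\omega_1+c_2\omega_2|=\max(|c_1\omega_1|,|c_2\omega_2|)\qquad(c_1,c_2\in F_\infty).
\]
The numbers $|\omega_1|$ and $|\omega_2|$ depend only on $L$. The covolume $D(L)=|\omega_1\omega_2|$ satisfies $D(L')=[L:L']D(L)$ for every sublattice $L'$.

We call $s(L)=\log|\omega_2/\omega_1|\in\BQ_{\geq0}$ the \emph{type} of $L$, and say that $L$ is \emph{balanced} if $s(L)=0$. The fundamental domain is
\[
\CF=\Big\{z\in\Cinf:\ |z|=\inf_{c\in F_\infty}|z-c|\geq1\Big\}.
\]
It consists of the $z$ for which $(1,z)$ is a successive minimum basis of $\Lambda_z=Az+A$. Its subset $\CF_0=\{z\in\CF:|z|=1\}$ consists of the units whose residue class is not in $\BF_q$.

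Let $j(L)$ be the invariant of the Drinfeld module uniformised by $L$, and put $j(z)=j(\Lambda_z)$. Then $j(L)=j(\omega_2/\omega_1)$, and $j:\CF\to\Cinf$ is surjective. Let $\CL_N(z)$ be the set of sublattices $L\subset\Lambda_z$ with $\Lambda_z/L\cong A/NA$. It has $\psi(N)=\sum_{a|N}w_a$ elements. By \cite{Bae}, see also \cite[\S2.3]{BPRan}, we have
\begin{equation}\label{eq:product}
\Phi_N(X,j(z))=\prod_{L\in\CL_N(z)}\big(X-j(L)\big),
\end{equation}
and $\Phi_N$ is symmetric, with the exception of $\Phi_1=X-Y$.

\subsection{The $j$-invariant}

Let $J:[0,\infty)\to[q,\infty)$ be the function which satisfies $J(k)=q^{k+1}$ for integers $k\geq0$ and is affine on each $[k,k+1]$. Put $\CE=\BF_{q^2}\smallsetminus\BF_q$. For $\xi,\xi'\in\Cinf^\times$ we write $\xi\sim\xi'$ if $|\xi/\xi'-1|<1$.

The absolute values in Parts 1 and 3 below are known from work of Brown \cite{Brown} and Gekeler \cite{Gek}. We also need leading terms, so we give a direct proof of the whole statement.

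\begin{prop}\label{prop:j}
Let $z\in\CF$ and $s=\log|z|$.
\begin{enumerate}[1.]
\item We have $\max(q,\log|j(z)|)=J(s)$.
\item If $z\sim t^k\epsilon$ with $k\in\BZ_{\geq1}$ and $\epsilon\in\CE$, then $j(z)\sim-t^{J(k)}$.
\item If $s=0$, then $\log|j(z)|=q+(q+1)\min_{\epsilon\in\CE}\log|z-\epsilon|$.
\item Suppose that $s=0$ and $|z'-z|\leq q^{-1}$. If $|j(z)|\geq1$, then $j(z')\sim j(z)$. In any case, $\log^+|j(z')|=\log^+|j(z)|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi$ be the Drinfeld module of $\Lambda_z$, and let $e(X)=X\prod_{0\neq\lambda\in\Lambda_z}(1-X/\lambda)$ be its exponential. Put $\mu=e(1/t)$ and
\[
\eta=\eta(z)=\frac{e(z/t)}{e(1/t)}=z\prod_{0\neq\lambda\in\Lambda_z}\frac{t\lambda-z}{t\lambda-1},
\qquad \theta=(\eta^q-\eta)^{q-1}.
\]
The roots of $\phi_t$ form the set $\mu(\BF_q+\BF_q\eta)$. Comparing roots and linear terms, we get
\[
\mu^{-1}\phi_t(\mu X)=t\big((X-X^q)-\theta^{-1}(X-X^q)^q\big).
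\]
Since $1+\theta=(\eta^{q^2}-\eta)/(\eta^q-\eta)$, it follows that
\begin{equation}\label{eq:jeta}
j(z)=t^q\,\frac{(1+\theta)^{q+1}}{\theta^q}=\frac{t^q}{\theta^q}\prod_{\epsilon\in\CE}(\eta-\epsilon)^{q+1}.
\end{equation}

Suppose first that $s>0$. We have $t\lambda-1\sim t\lambda$ for all $\lambda\neq0$. We also have $t\lambda-z\sim t\lambda$ unless $|t\lambda|\leq|z|$, which forces $\lambda\in A$. Hence
\begin{equation}\label{eq:eta}
\eta\sim z\prod_{\substack{0\neq d\in A\\ |td|\leq|z|}}\frac{td-z}{td},
\qquad
\log|\eta|=s+\sum_{0\neq d\in A}\max(0,s-1-\deg d).
\end{equation}
The last expression is continuous in $s$, vanishes at $0$, and has slope $q^k$ on $[k,k+1]$. In particular $|\eta|>1$, so (\ref{eq:jeta}) gives $j(z)\sim t^q\eta^{q(q-1)}$. Thus $\log|j(z)|=q+q(q-1)\log|\eta|=J(s)$, which is Part 1 for $s>0$.

In the situation of Part 2, we have
\[
\prod_{\deg d<k}(z-td)\sim t^{kq^k}\prod_{c\in\BF_q}(\epsilon-c)^{q^{k-1}}=t^{kq^k}(\epsilon^q-\epsilon)^{q^{k-1}},
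\]
where $d=0$ is included. By (\ref{eq:eta}), $\eta\sim c\,t^m(\epsilon^q-\epsilon)^{q^{k-1}}$ for some $c\in\BF_q^\times$ and $m\in\BZ$. As $(\epsilon^q-\epsilon)^{q-1}=-1$, we obtain $j(z)\sim-t^{m'}$ for some integer $m'$, and $m'=J(k)$ by Part 1.

Now let $z,z'\in\CF_0$. Write $\eta(z)=zW(z)$, where $W$ is the product, over $(c,d)\in A^2\smallsetminus\{0\}$, of the functions
\[
f(z)=1+\frac{1-z}{Q(z)},\qquad Q(z)=t(cz+d)-1.
\]
On $\CF_0$ the absolute value of $Q$ is the constant $q\max(|c|,|d|)$, which is at least $q$ and at least $|Q(1)|$. Therefore
\[
|f(z)-1|\leq q^{-1},\qquad |f(z)-f(z')|=\left|\frac{(z'-z)Q(1)}{Q(z)Q(z')}\right|\leq q^{-1}|z-z'|.
\]
The product $W$ inherits both inequalities. Hence $\eta(z)\sim z$, $|\theta|=1$, and
\[
|\eta(z)-\eta(z')|=|z-z'|.
\]
For $\epsilon\in\CE$ the lattice $\Lambda_\epsilon=\BF_{q^2}[t]$ satisfies $\epsilon\Lambda_\epsilon=\Lambda_\epsilon$, so $\eta(\epsilon)=\epsilon$. Now (\ref{eq:jeta}) gives $|j(z)|=q^q\prod_{\epsilon\in\CE}|z-\epsilon|^{q+1}$. All the $|z-\epsilon|$ are at most $1$, and at most one is smaller than $1$. This proves Part 3 and the rest of Part 1.

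If $|j(z)|\geq1$, then $|z-\epsilon|\geq q^{-q/(q+1)}>q^{-1}$ for all $\epsilon\in\CE$. So $|z'-z|\leq q^{-1}$ implies $\eta(z')-\epsilon\sim\eta(z)-\epsilon$ and $\theta(z')\sim\theta(z)$, whence $j(z')\sim j(z)$. The last assertion of Part 4 follows, because $z$ and $z'$ can be exchanged.
\end{proof}

\subsection{Counting sublattices}

In this paragraph $z\in\CF$, $s=\log|z|$ and $n=\deg N$. For prime $N$ and integral $s$, the numbers computed below are multiplicities of Hecke modifications of rank two bundles on the projective line, which are studied in \cite{Lor} and \cite{AM}. We need arbitrary $N$ and $s$.

\begin{lemma}\label{lem:prim}
For $m\in\BR$, the number of primitive $\omega\in\Lambda_z$ with $\log|\omega|<m$, counted up to $\BF_q^\times$, is
\[
\pi_s(m)=\begin{cases}
0&\text{if }m\leq0,\\
1&\text{if }0<m\leq s,\\
1+q^{\lceil m\rceil+\lceil m-s\rceil-1}&\text{if }m>s.
\end{cases}
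\]
\end{lemma}

\begin{proof}
The element $\omega=1$ is counted when $m>0$. The others are the $cz+d$ with $c$ monic, $\gcd(c,d)=1$, $\deg c<\lceil m-s\rceil$ and $\deg d<\lceil m\rceil$. These exist only if $m>s$. For each such $c$ there are $q^{\lceil m\rceil}\varphi(c)/|c|$ choices of $d$. The identity $\sum_c\varphi(c)T^{\deg c}=(1-qT)/(1-q^2T)$ shows that $\sum_{\deg c\leq i}\varphi(c)/|c|=q^i$ for $i\geq0$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:count}
For every real $u\geq0$,
\[
\#\{L\in\CL_N(z):s(L)>u\}=\sum_{a|N}w_a\,\pi_s\!\left(\frac{\delta_a+s-u}{2}\right).
\]
\end{prop}

\begin{proof}
Put $m=(n+s-u)/2$. We count in two ways the pairs $(L,\lambda)$, where $L\in\CL_N(z)$ and $\lambda$ is a primitive element of $L$ with $\log|\lambda|<m$, taken up to $\BF_q^\times$.

Fix $L$, with successive minimum basis $(\omega_1,\omega_2)$. Then $\log|\omega_1\omega_2|=n+s$, so $\log|\omega_2|\geq m$, and the only candidate for $\lambda$ is $\omega_1$. It qualifies exactly when $s(L)>u$. So the number of pairs is the left-hand side.

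Now fix a non-zero $\lambda\in\Lambda_z$. Write it uniquely as $a\omega$ with $a$ monic and $\omega$ primitive in $\Lambda_z$, and choose a basis $(\omega,\omega')$ of $\Lambda_z$. The sublattices in which $\lambda$ is primitive are
\[
A\,a\omega+A(b\omega+d\omega'),\qquad d\text{ monic},\quad |b|<|a|,
\]
each listed once. Such a lattice lies in $\CL_N(z)$ if and only if $ad=N$ and $\gcd(a,b,d)=1$. This leaves $w_a$ lattices if $a|N$, and none otherwise. Finally, $\log|\lambda|<m$ means $\log|\omega|<(\delta_a+s-u)/2$.
\end{proof}

We can now reduce to prime level. Fix a prime $P_\delta$ of each degree $\delta\geq1$, and put $P_0=1$. Observe that
\begin{equation}\label{eq:sym}
\delta_{N/a}=-\delta_a,\qquad w_{N/a}=q^{\delta_a}w_a.
\end{equation}

\begin{corollary}\label{cor:reduce}
For every function $f:[0,\infty)\to\BR$,
\[
\sum_{L\in\CL_N(z)}f(s(L))=\sum_{a\in\DN}w_a\sum_{L\in\CL_{P_{\delta_a}}(z)}f(s(L)),
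\]
and these sums depend on $z$ only through $s$.
\end{corollary}

\begin{proof}
Only finitely many types occur, so it suffices to treat the constant function $1$ and the indicator functions of the intervals $(u,\infty)$. In the sum $\psi(N)=\sum_{a|N}w_a$ and in Proposition \ref{prop:count}, group each $a$ having $\delta_a>0$ with $N/a$, and apply (\ref{eq:sym}).
\end{proof}

For $N=P_\delta$ with $\delta\geq1$, Lemma \ref{lem:prim} and Proposition \ref{prop:count} give
\begin{equation}\label{eq:prime}
\#\{L:s(L)>u\}=\begin{cases}
0&\text{if }u\geq s+\delta,\\
q^\delta+1&\text{if }s>u+\delta,\\
1+q^{\lceil(\delta+s-u)/2\rceil+\lceil(\delta-s-u)/2\rceil-1}&\text{if }u+s<\delta,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Put $H_0=0$ and $H_\delta=(q+1)q^\delta\big(1+(q-1)\lceil\delta/2\rceil\big)$ for $\delta\geq1$. The right-hand side of (\ref{eq:main}) is then
\[
H(N):=\sum_{a\in\DN}w_aH_{\delta_a}.
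\]

\begin{corollary}\label{cor:sums}
\begin{enumerate}[1.]
\item The set $\CL_N(z)$ contains exactly $\nu_N(s)$ balanced lattices.
\item If $s=0$, then the sum of $J(s(L))$ over the unbalanced $L\in\CL_N(z)$ equals $H(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By definition $\nu_N(s)=\sum_{a\in\DN}w_a\nu_{P_{\delta_a}}(s)$. So Corollary \ref{cor:reduce} reduces both parts to $N=P_\delta$. The case $\delta=0$ is trivial, so let $\delta\geq1$.

Take $u=0$ in (\ref{eq:prime}) and subtract from $q^\delta+1$. The result is $0$ if $s>\delta$, and $q^\delta$ if $s=\delta$. If $s<\delta$, the exponent in (\ref{eq:prime}) is $\delta-1$ when $\delta-s$ is an even integer, and $\delta$ otherwise. The result is then $q^\delta-q^{\delta-1}$ and $0$ respectively. This proves Part 1.

For $s=0$, formula (\ref{eq:prime}) shows that the unbalanced lattices consist of $q+1$ lattices of type $\delta$, and $(q^2-1)q^{2i-1}$ lattices of type $\delta-2i$ for each integer $1\leq i<\delta/2$. The sum in Part 2 is therefore
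\[
(q+1)q^{\delta+1}+\big(\lceil\delta/2\rceil-1\big)(q^2-1)q^\delta=H_\delta.\qedhere
\]
\end{proof}

\subsection{Balanced sublattices}

The type of a balanced lattice does not determine the size of its $j$-invariant. The next lemma supplies the missing information.

\begin{lemma}\label{lem:bal}
Let $z\in\CF$ and let $L\in\CL_N(z)$ be balanced. Then $s=\log|z|$ and $m=(\deg N+s)/2$ are integers, and $L$ has a unique basis $(\omega_1,\omega_2)$ with
\[
|\omega_1-t^m|\leq q^{m-1},\qquad|\omega_2-t^{m-s}z|\leq q^{m-1}.
\]
The point $z_L=\omega_2/\omega_1$ satisfies $j(z_L)=j(L)$ and $|z_L-t^{-s}z|\leq q^{-1}$, where $t^{-s}z\in\CF_0$.
\end{lemma}

\begin{proof}
Since $\nu_N(s)\neq0$, the numbers $s$ and $m$ are integers and $m\geq s$. Both successive minima of $L$ equal $q^m$. Hence $L_m=\{\lambda\in L:|\lambda|\leq q^m\}$ has dimension 2 over $\BF_q$, its non-zero elements have absolute value $q^m$, and each of its bases is an $A$-basis of $L$.

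Send $cz+d\in L_m$ to the pair formed by the coefficient of $t^m$ in $d$ and the coefficient of $t^{m-s}$ in $c$. This linear map $L_m\to\BF_q^2$ is injective, hence bijective. The two inequalities say precisely that $\omega_1$ and $\omega_2$ are the preimages of $(1,0)$ and $(0,1)$. The assertions on $z_L$ follow.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:b}}\label{sec:main}

\subsection{The height and the leading term}

Let $c\in\overline{\BF_q}$ be non-zero, and choose $z\in\CF$ with $j(z)=c$. By Proposition \ref{prop:j}, we have $z\in\CF_0$ and $z\sim\epsilon$ for some $\epsilon\in\CE$. Consequently every non-zero $\lambda\in\Lambda_z$ satisfies $\lambda\sim t^m\zeta$ for some $m\in\BZ$ and $\zeta\in\BF_{q^2}^\times$. We reduce the factors of (\ref{eq:product}) modulo the maximal ideal of the valuation ring of $\Cinf$.

Let $L\in\CL_N(z)$ have type $k>0$ and successive minimum basis $(\omega_1,\omega_2)$. Then $k$ is an integer and $\omega_2/\omega_1\sim t^k\zeta$ with $\zeta\in\BF_{q^2}^\times$. Orthogonality forces $\zeta\notin\BF_q$. By Proposition \ref{prop:j}.2,
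\[
t^{-J(k)}\big(X-j(L)\big)\equiv1.
\]
If instead $L$ is balanced, then Lemma \ref{lem:bal} and Proposition \ref{prop:j}.4 give
\[
X-j(L)\equiv X-c.
\]
Multiplying these congruences and using Corollary \ref{cor:sums}, we find that $t^{-H(N)}\Phi_N(X,c)$ has integral coefficients and reduces to $(X-c)^{\nu_N(0)}$.

Write $\Phi_N=\sum_it^if_i(X,Y)$ with $f_i\in\BF_q[X,Y]$. We have shown that $f_i(X,c)=0$ for $i>H(N)$, and that $f_{H(N)}(X,c)=(X-c)^{\nu_N(0)}$. This holds for infinitely many $c$. Hence $f_i=0$ for $i>H(N)$ and $f_{H(N)}=(X-Y)^{\nu_N(0)}$, which proves Theorem \ref{thm:main}.\qed

\subsection{The bounded term}

The identity of \cite[Lemma 3.2]{BPRan} states that
\[
\psi(N)(\deg N-2\lambda_N)=\sum_{d|N}w_d\,(2\deg d-\deg N).
\]
By (\ref{eq:sym}), the right-hand side equals $\sum_{\delta_a>0}w_a\delta_a(q^{\delta_a}-1)$. All the $\delta_a$ have the parity of $\deg N$, and for $\delta\geq1$ of this parity we have $H_\delta=\frac{q^2-1}{2}q^\delta(\delta+\beta)$. Comparing Theorem \ref{thm:main} with (\ref{eq:defb}), we obtain
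\begin{equation}\label{eq:b}
\psi(N)\,b_q(N)=\sum_{\delta_a>0}w_a\big(\beta q^{\delta_a}+\delta_a\big).
\end{equation}
Since $\psi(N)=\sum_{\delta_a>0}w_aq^{\delta_a}+\sum_{a\in\DN}w_a$, this is the formula in Theorem \ref{thm:b}.1.

For $a\in\DN$ we have $w_a\leq|a|=|N|^{1/2}q^{-\delta_a/2}$ and $|\delta_a-\beta|\leq\max(2,\delta_a)\leq2q^{\delta_a/2}$. Together with $\psi(N)\geq|N|$, this gives the estimate in Theorem \ref{thm:b}.1.

\subsection{The extremal levels}

By (\ref{eq:b}), the number $b_q(N)$ is a weighted average:
\begin{equation}\label{eq:avg}
b_q(N)=\sum_{a\in\DN}\frac{w_a\psi(P_{\delta_a})}{\psi(N)}\,b_q(P_{\delta_a}).
\end{equation}
Here the weights are positive and add up to $1$. We have $b_q(P_0)=0$ and
\[
b_q(P_\delta)=\beta+\frac{\delta-\beta}{q^\delta+1}\qquad(\delta\geq1),
\]
with $\beta$ determined by the parity of $\delta$.

We begin with the upper bound. For even $\delta$ we have $b_q(P_\delta)<\frac2{q-1}+1=\frac{q+1}{q-1}$. For odd $\delta$, where $\beta=\frac{q+1}{q-1}$, let $\delta^*$ be the least odd integer exceeding $\beta$. Thus $\delta^*=3$ if $q\geq3$ and $\delta^*=5$ if $q=2$, and in both cases $\delta^*-\beta\geq1$. If $\delta<\delta^*$, then $b_q(P_\delta)\leq\beta$. If $\delta\geq\delta^*$, then passing from $\delta$ to $\delta+2$ multiplies $\delta-\beta$ by at most $3$, and $q^\delta+1$ by more than $3$. So $b_q(P_\delta)$ has a unique maximum at $\delta=\delta^*$, and its value there is the stated upper bound.

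By (\ref{eq:avg}), this bound holds for all $N$. Equality means that $\delta_a=\delta^*$ for all $a\in\DN$, that is, $\deg N=\delta^*$ and $\DN=\{1\}$. Equivalently, $N$ is a prime of degree $\delta^*$.

We turn to the lower bound. If $N$ is a product of two distinct primes of degree 1, then (\ref{eq:b}) gives
\[
b_q(N)=\frac{2(q^2+q-1)}{(q-1)(q+1)^2}=\frac2{q-1}\left(1-\frac{q+2}{(q+1)^2}\right).
\]
Let $N\neq1$ be any other level. We have $b_q(P_\delta)\geq\frac2{q-1}$ for all $\delta\geq1$, because $\delta\geq2\geq\beta$ when $\delta$ is even, and $b_q(P_\delta)\geq\beta-\frac23$ when $\delta$ is odd. Hence (\ref{eq:avg}) gives
\[
b_q(N)\geq\frac2{q-1}(1-\rho),\qquad\text{where}\quad\rho=\frac1{\psi(N)}\sum_{\delta_a=0}w_a.
\]
It remains to show that $\rho<(q+2)/(q+1)^2$. We may assume that $n=\deg N$ is even, since otherwise $\rho=0$.

\smallskip
\noindent\textbf{Case 1:} $N=P^rM$ with $P$ prime, $P\nmid M$ and $\deg P^r\geq2$. A divisor $a$ with $\delta_a=0$ is determined by $a'=\gcd(a,M)$. Put $e'=\gcd(a',M/a')$, which divides $e_a$. Then
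\[
w_a\leq|N|^{1/2}\frac{\varphi(e')}{|e'|}\leq|P|^{r/2}\cdot\frac{|a'|+|M/a'|}{2}\cdot\frac{\varphi(e')}{|e'|}.
\]
The sum of the right-hand side over all $a'|M$ is $|P|^{r/2}\psi(M)$. Therefore $\rho\leq|P|^{1-r/2}/(|P|+1)$. If $r\geq2$, this is at most $1/(q+1)$. If $r=1$, then $|P|\geq q^2$ and it is at most $q/(q^2+1)$. Both numbers are smaller than $(q+2)/(q+1)^2$.

\smallskip
\noindent\textbf{Case 2:} $N$ is a product of $n\geq4$ distinct primes of degree 1. Then $q\geq4$ and $\rho=\binom n{n/2}q^{n/2}(q+1)^{-n}$. Replacing $n$ by $n+2$ multiplies this expression by less than $4q/(q+1)^2<1$. So
\[
\rho\leq\frac{6q^2}{(q+1)^4}<\frac{q+2}{(q+1)^2}.
\]
Theorem \ref{thm:b} is proved.\qed

\section{Proof of Theorem \ref{thm:newton}}\label{sec:newton}

Both sides of the formula are continuous and symmetric in $(x,y)$. It therefore suffices to treat the regions $x\geq q$ and $y\leq x\leq q$.

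\subsection{The case $x\geq q$}

\begin{lemma}\label{lem:large}
Let $x\geq q$, $y\in\BR$ and $z\in\CF$, with $\max(q,y)=J(\log|z|)$. Then
\[
h_{x,y}(\Phi_N)=h_x\big(\Phi_N(X,j(z))\big)=\sum_{L\in\CL_N(z)}\max\big(x,J(s(L))\big).
\]
\end{lemma}

\begin{proof}
The second equality follows from (\ref{eq:gauss}), (\ref{eq:product}) and Proposition \ref{prop:j}.1. By Corollary \ref{cor:reduce}, the sum depends only on $x$ and $|z|$. If $y\in\BQ$, then every $c$ with $\log|c|=y$ is of the form $j(z')$ with $z'\in\CF$ and $|z'|=|z|$. So Lemma \ref{lem:spec} gives the first equality. If $y\notin\BQ$, then $y<q$, and we conclude by continuity.
\end{proof}

Together with Corollary \ref{cor:reduce} and continuity, the lemma shows that for $x\geq q$ and all $y\in\BR$,
\begin{equation}\label{eq:split}
h_{x,y}(\Phi_N)=h_{x,\max(q,y)}(\Phi_N)
\qquad\text{and}\qquad
h_{x,y}(\Phi_N)=\sum_{a\in\DN}w_a\,h_{x,y}(\Phi_{P_{\delta_a}}).
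\end{equation}
Clearly $h_{x,y}(\Phi_1)=G_0(x,y)$, and $E_N(\max(x,y))=0$ in the present case. So the next proposition settles the case $x\geq q$, as well as the last assertion of the theorem.

\begin{prop}\label{prop:primepoly}
Let $P$ be a prime of degree $\delta$, and write $\Phi_P=\sum c_{i,i'}X^iY^{i'}$. Then $\deg c_{i,i'}=r$ for all $(i,i',r)\in S_\delta$, and $h_{x,y}(\Phi_P)=G_\delta(x,y)$ whenever $x\geq q$.
\end{prop}

\begin{proof}
On the quadrant $x,y\geq q$ we use coordinates $u,s\geq0$ given by $x=J(u)$ and $y=J(s)$. For rational $s$, Lemma \ref{lem:large} shows that the right derivative of $h_{x,y}(\Phi_P)$ in $x$ is $\#\{L:s(L)\leq u\}$. This is $q^\delta+1$ minus the number (\ref{eq:prime}). For rational $u$, the right derivative in $y$ is obtained by exchanging $u$ and $s$.

Consider the following subsets of the open quadrant $u,s>0$, where $k,l,m$ are as in (\ref{eq:vertices}).
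\[
\begin{array}{l|l|l}
\text{region}&\text{inequalities}&\text{derivatives in $x$ and $y$}\\ \hline
R_1&u>s+\delta&(q^\delta+1,\ 0)\\
R_2&s>u+\delta&(0,\ q^\delta+1)\\
R_3&|u-s|<\delta<u+s&(q^\delta,\ q^\delta)\\
R_{k,l}&|u-k|+|s-l|<1&(q^\delta-q^{\delta-k},\ q^\delta-q^{\delta-l})
\end{array}
\]
The third column, valid at rational points, is read off from (\ref{eq:prime}). For its last line, note that on $R_{k,l}$ we have $\lceil(\delta-s-u)/2\rceil=m$ and $\lceil(\delta+s-u)/2\rceil=m+l$, and that $2m+l-1=\delta-k$. The closures of the $R_{k,l}$ tile the triangle $u+s\leq\delta$, so the closures of all the regions cover the quadrant.

The function $h_{x,y}(\Phi_P)$ is the maximum of the affine functions $\deg c_{i,i'}+ix+i'y$, whose gradients are distinct. On a dense open set exactly one of them is maximal, and the table tells us which. By continuity, on the closure of each region we have
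\[
h_{x,y}(\Phi_P)=\deg c_{i,i'}+ix+i'y,
\]
with $(i,i')$ the pair listed for that region.

We now find these degrees. On $R_1$ and $R_2$ the coefficient is $1$. The point $(u,s)=(\delta,0)$, where $(x,y)=(q^{\delta+1},q)$, lies in the closures of both $R_1$ and $R_3$. Comparing the two expressions there gives $\deg c_{q^\delta,q^\delta}=0$.

Let $r_{k,l}$ be the degree attached to $R_{k,l}$. The point $(u,s)=(k+1,l)$, where $(x,y)=(q^{k+2},q^{l+1})$, lies in the closure of $R_{k,l}$. It also lies in the closure of $R_3$ if $m=1$, and in that of $R_{k+2,l}$ if $m\geq2$. Computing $h_{x,y}(\Phi_P)-q^\delta(x+y)$ there in two ways, we get
\[
r_{k,l}-q^{\delta+2}-q^{\delta+1}=
\begin{cases}
0&\text{if }m=1,\\
r_{k+2,l}-q^\delta-q^{\delta+1}&\text{if }m\geq2.
\end{cases}
\]
By induction on $m$, it follows that $r_{k,l}=(q+1)q^\delta(1+(q-1)m)$. This proves the first assertion. It also shows that $h_{x,y}(\Phi_P)\geq G_\delta(x,y)$ everywhere, with equality for $x,y\geq q$.

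Finally, let $y\leq q\leq x$. The half-line $s=0$ is covered by the closures of $R_1$ and of the $R_{k,0}$, on which $i'=0$. So there is $(i,0,r)\in S_\delta$ with $h_{x,q}(\Phi_P)=r+ix$. By (\ref{eq:split}), we get $h_{x,y}(\Phi_P)=r+ix\leq G_\delta(x,y)$.
\end{proof}

\subsection{The case $y\leq x\leq q$}

Here the position of each balanced lattice matters. We describe it by splitting an endomorphism of $\BF_{q^2}[t]$ into a linear and an antilinear part, a device familiar from the work of Gross and Zagier \cite{GZ}.

\begin{prop}\label{prop:small}
For $y\leq x\leq q$ we have $h_{x,y}(\Phi_N)=H(N)+\nu_N(0)\,x+E_N(x)$.
\end{prop}

\begin{proof}
By continuity we may assume that $y$ is rational and $y<q$. By Lemma \ref{lem:spec}, it suffices to show that $h_x(\Phi_N(X,j(z)))$ has the stated value for every $z\in\CF$ with $\log|j(z)|=y$. By Proposition \ref{prop:j}, such a $z$ lies in $\CF_0$ and there is $\epsilon\in\CE$ with
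\begin{equation}\label{eq:close}
q+(q+1)\log|z-\epsilon|=y\leq x.
\end{equation}
In (\ref{eq:gauss}), the unbalanced lattices contribute $H(N)$ by Corollary \ref{cor:sums}. If $\deg N$ is odd, there are no others and we are done. Let $\deg N=2m$.

By Lemma \ref{lem:bal}, the balanced $L\in\CL_N(z)$ correspond to the $2\times2$ matrices $\gamma$ over $A$ with determinant $N$ and coprime entries, such that the entries of $\gamma-t^mI$ have degree less than $m$. The rows of $\gamma$ are the coordinates of $\omega_2$ and $\omega_1$ in the basis $(z,1)$, so that $z_L=\gamma(z)$. Every such matrix does occur, since the associated endomorphism of $\Lambda_z$ multiplies all absolute values by $q^m$.

As $t^{-m}\gamma\equiv I$ modulo $t^{-1}$, we have $|\gamma(z)-\gamma(\epsilon)|=|z-\epsilon|$ and $\gamma(z)\sim\epsilon$. From Proposition \ref{prop:j}.3, (\ref{eq:close}) and the ultrametric inequality we get
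\begin{equation}\label{eq:balterm}
\max\big(x,\log|j(L)|\big)=\max\big(x,\;q+(q+1)\log|\gamma(\epsilon)-\epsilon|\big).
\end{equation}

Now regard $\gamma$ as an $A$-linear endomorphism of $\Lambda_\epsilon=\BF_{q^2}[t]$, using the basis $(\epsilon,1)$. Every $\BF_q$-linear endomorphism of $\BF_{q^2}$ is uniquely an $\BF_{q^2}$-combination of the identity and the conjugation. Hence the $A$-linear endomorphisms of $\BF_{q^2}[t]$ are the maps
\[
\omega\longmapsto U\omega+V\bar\omega,
\]
with uniquely determined $U,V\in\BF_{q^2}[t]$. The determinant of this map is $U\bar U-V\bar V$. It is divisible by a prime of $A$ exactly when both $U$ and $V$ are. The condition on $\gamma-t^mI$ says that $U$ is monic of degree $m$ and that $\deg V<m$. Moreover,
\[
|\gamma(\epsilon)-\epsilon|=\left|\frac{U\epsilon+V\bar\epsilon}{U+V}-\epsilon\right|=\frac{|V|}{|U|}.
\]
So (\ref{eq:balterm}) equals $x$ if $V=0$, and otherwise equals $x$ plus the term of $E_N(x)$ indexed by $(U,V)$. Summing over the $\nu_N(0)$ balanced lattices gives the result.
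\end{proof}

To finish the proof of the theorem, it remains to check that
\begin{equation}\label{eq:Gsmall}
G_\delta(x,y)=H_\delta+\nu x\quad\text{for }y\leq x\leq q,\qquad\text{where }\nu=\nu_{P_\delta}(0).
\end{equation}
This is clear for $\delta=0$. For $\delta\geq1$, we have $\nu=0$ if $\delta$ is odd and $\nu=q^\delta-q^{\delta-1}$ if $\delta$ is even. Taking $l=0$ and $m=\lceil\delta/2\rceil$ in (\ref{eq:vertices}) shows that $(\nu,0,H_\delta)\in S_\delta$, so $G_\delta(x,y)\geq H_\delta+\nu x$.

Conversely, let $(i,i',r)\in S_\delta$. Then $i+i'\geq\nu$, because $k+l\geq1$ in (\ref{eq:vertices}) when $\delta$ is even. Also $G_\delta(q,q)=h_{q,q}(\Phi_{P_\delta})=H_\delta+\nu q$, by Propositions \ref{prop:primepoly} and \ref{prop:small}. Hence
\[
r+ix+i'y\leq r+(i+i')q-(i+i')(q-x)\leq H_\delta+\nu q-\nu(q-x)=H_\delta+\nu x.
\]
This proves (\ref{eq:Gsmall}). It gives $\sum_{a\in\DN}w_aG_{\delta_a}(x,y)=H(N)+\nu_N(0)x$, and Theorem \ref{thm:newton} follows from Proposition \ref{prop:small}.\qed

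\section{Heights of Hecke images}\label{sec:hecke}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
Let $z\in\CF$, $s=\log|z|$ and $f=\Phi_N(X,j(z))$. Lemma \ref{lem:large} and Theorem \ref{thm:newton}, applied with $x=q$ and $y=\log^+|j(z)|$, give
\[
h_q(f)=\sum_{a\in\DN}w_a\,G_{\delta_a}\big(q,\log^+|j(z)|\big).
\]
By (\ref{eq:gauss}) and Proposition \ref{prop:j}.1,
\[
h_q(f)-h_0(f)=\sum_{\substack{L\in\CL_N(z)\\ L\text{ balanced}}}\big(q-\log^+|j(L)|\big).
\]
This sum has $\nu_N(s)$ terms. In each of them $\log^+|j(L)|=\log^+|j(t^{-s}z)|$, by Lemma \ref{lem:bal} and Proposition \ref{prop:j}.4. Thus $h_0(f)=M_N(z)$.

Now write $\Phi_N(X,j(\phi))=\sum_ic_iX^i\in K[X]$. This polynomial is monic and its roots are the $j(\phi/C)$. Gauss's lemma, applied at every place of a splitting field, gives
\[
\sum_Ch(j(\phi/C))=\frac1{[K:F]}\sum_vn_v\log\max_i|c_i|_v.
\]
For $v|\infty$ we have just seen that $\log\max_i|c_i|_v=M_N(z_v)$.

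Let $v$ be finite. If $|j(\phi)|_v\leq1$, then $\max_i|c_i|_v=1$. If $|j(\phi)|_v>1$, then $\max_i|c_i|_v=|j(\phi)|_v^{\psi(N)}$, because $\Phi_N$ has coefficients in $A$ and equals $\pm Y^{\psi(N)}$ plus terms of lower degree in $Y$. In both cases
\[
\log\max_i|c_i|_v=\psi(N)\log^+|j(\phi)|_v.
\]
Summing over all places completes the proof.
\end{proof}

In particular, suppose that $|j(\phi)|_v\leq1$ for all $v|\infty$. Then $M_N(z_v)=h(\Phi_N)$ by Theorem \ref{thm:main}, and so
\[
h(j(\phi))-\frac1{\psi(N)}\sum_Ch(j(\phi/C))=\frac{q^2-1}{2}\big(2\lambda_N-\deg N-b_q(N)\big).
\]
For these Drinfeld modules, the lower bound of \cite[Theorem 1.2]{BPRan} is thus an equality at every level.

\end{document}
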